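\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{Maximally subelliptic spectral multipliers without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~Zhang proved that a Mihlin--H\"ormander function of a non-negative
maximally subelliptic operator on a compact manifold is a singular integral
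operator. We give an elementary proof. Gaussian heat kernel bounds are replaced
by a Bernstein inequality, which we derive from maximal subellipticity by
integration by parts. Beyond textbook analysis, the proof uses only the
Nagel--Stein--Wainger description of Carnot--Carath\'eodory balls. We also
recover Zhang's theorems on function spaces and on multipliers of finite
smoothness.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact connected $n$-manifold without boundary, $\mu$ is a
smooth positive density, and $W_1,\dots,W_\nu$ are smooth real vector fields
whose iterated commutators span every tangent space. Each $W_i$ carries an
integer degree $d_i\ge1$. Write $B(x,\delta)$ for the set of endpoints of
absolutely continuous paths $\gamma:[0,1]\to X$ with $\gamma(0)=x$,
$\gamma'=\sum a_i\delta^{d_i}W_i(\gamma)$ and $\|\sum a_i^2\|_{L^\infty}<1$.
These sets are the open balls of the Carnot--Carath\'eodory metric $\rho$. Put
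$V(x,\delta)=\mu(B(x,\delta))$. By \cite{NSW}, we may fix $Q,Q'>0$ with
\begin{equation}\label{doubling}
C^{Q'}V(x,\delta)\lesssim V(x,C\delta)\lesssim C^{Q}V(x,\delta),\qquad C\ge1.
\end{equation}
Since $X$ is compact, the lower bound is meant only for $C\delta\le1$.

For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ in the letters $1,\dots,\nu$, put
$W^\alpha=W_{\alpha_1}\cdots W_{\alpha_l}$, $|\alpha|=l$ and
$\deg\alpha=\sum d_{\alpha_j}$. Fix a positive common multiple $\kappa$ of the
$d_i$, and let $h_i=\kappa/d_i$. We study an operator
\[
L_0=\sum_{\deg\alpha,\,\deg\beta\le\kappa}b_{\alpha\beta}W^\alpha W^\beta,
\qquad b_{\alpha\beta}\in C^\infty(X),
\]
which is symmetric and non-negative on $C^\infty(X)$, and is maximally
subelliptic in the sense that
\begin{equation}\label{maxsub}
\sum_{i}\|W_i^{h_i}f\|^2\lesssim\ip{L_0f}{f}+\|f\|^2,\qquad f\in C^\infty(X).
\end{equation}
Unmarked norms and inner products are those of $L^2(X,\mu)$. Let $L$ be a
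non-negative self-adjoint extension of $L_0$. It will turn out to be unique.

Our aim is a simple proof of the main theorem of Zhang \cite{Z}. The class of
operators in its conclusion is recalled in Definition~\ref{sio}.

\begin{theorem}\label{main}
Let $t\in\R$, and let $m:[0,\infty)\to\mathbb C$ be smooth on $(0,\infty)$ with
\[
\sup_{\lambda>0}\lambda^{-t}|(\lambda\partial_\lambda)^km(\lambda)|<\infty
\quad\text{for every }k\in\N=\{0,1,\dots\}.
\]
Then $m(L)$ is a singular integral operator of order $2\kappa t$.
\end{theorem}

The proof in \cite{Z} rests on three substantial results: Street's Gaussian
bounds for all derivatives of the heat kernel \cite[Chapter 8]{St23}, the
weighted Plancherel estimates of Duong, Ouhabaz and Sikora \cite{DOS}, and
Street's description of singular integrals as sums of elementary operators
\cite{St23}. Street has since streamlined and extended the first of these
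\cite{St24,St26}. That approach goes through subelliptic estimates for
$\partial_t+L$ at every scale and Gevrey regularity in time.

We use none of the three, and we do not assume that $L$ is hypoelliptic. The
central step is the Bernstein inequality
\[
\|W^\alpha f\|\lesssim_\alpha\delta^{-\deg\alpha}\|f\|
\quad\text{when $f$ has spectrum in }[0,\delta^{-2\kappa}].
\]
Such inequalities are often deduced from heat kernel bounds; see \cite{IO}. Here
we commute $L$ globally with rescaled commutators of the $W_i$, and test the
resulting energy estimate on an extremal function in a spectral subspace. This
requires no cutoffs, fractional Sobolev norms or nilpotent groups. One
exponentially weighted bound for a resolvent then gives rapid decay of kernels.
We do not obtain Gaussian decay, and the theorem does not need it.

Several ingredients are classical. The induction on commutators in
Lemma~\ref{compact} is an integer-order form of Kohn's argument \cite{K}, and
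elliptic regularization is due to Kohn and Nirenberg \cite{KN}. Energy estimates
built on a list of commutators also appear in hypocoercivity \cite{V}. The
principle that non-sharp estimates at all scales yield sharp ones is Street's
\cite{St23,St24}, and he also works with the model operator $A_0$ of
Section~\ref{secB}. The exponential weights come from Combes--Thomas \cite{CT}
and Davies \cite{Da}. Expanding a multiplier in exponentials of a bounded
operator goes back to Dixmier \cite{Di}; see Hebisch \cite{H} and
Jensen--Nakamura \cite{JN}.

The same kernel estimates give the other two results of \cite{Z}. Choose
$\phi_0\in C_c^\infty(\R)$ and a bounded sequence $\{\phi_j\}_{j\ge1}$ in
$C_c^\infty(0,\infty)$ such that $\sum_j\phi_j(2^{-2\kappa j}\lambda)=1$ for
$\lambda\ge0$. Put
\[
P_j=2^{-2\kappa j}L,\qquad D_j=\phi_j(P_j).
\]
The spaces $\mathcal F^t_{p,q}(X,L)$ and $\mathcal B^t_{p,q}(X,L)$ consist of the
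distributions $f$ for which $\{2^{jt}D_jf\}_{j\in\N}$ lies in $L^p(\ell^q)$ and
$\ell^q(L^p)$, respectively. Write $NL^p_t=\mathcal F^t_{p,2}(X,L)$. The
geometric counterparts of these spaces are given in Definition~\ref{spaces}.

\begin{theorem}\label{equiv}
For $t\in\R$, the following hold with equivalent topologies:
\begin{align*}
\mathcal F^t_{p,q}(X,L)&=\mathcal F^t_{p,q}(X,(W,d)),&&1<p<\infty,\ 1<q\le\infty,\\
\mathcal B^t_{p,q}(X,L)&=\mathcal B^t_{p,q}(X,(W,d)),&&1\le p,q\le\infty.
\end{align*}
\end{theorem}

Let $L^r_s$ denote the usual Bessel potential space. Fix
$0\ne\phi\in C_c^\infty(0,\infty)$, and set
$\|u\|_{L^r_{s,\mathrm{sloc}}}=\sup_{R>0}\|\phi\,u(R\,\cdot)\|_{L^r_s(\R)}$ and
$\Lambda^t(\lambda)=\max\{\lambda^t,(1+\lambda)^t\}$.

\begin{theorem}\label{rough}
Let $t,\tau\in\R$, $1<p<\infty$, $1<r\le\infty$ and
$s-\frac1r>Q|\frac1p-\frac12|$. If $m$ is continuous on $(0,\infty)$, then
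\[
\|m(L)\|_{NL^p_{2\kappa\tau}\to NL^p_{2\kappa(\tau-t)}}
\lesssim|m(0)|+\|m/\Lambda^t\|_{L^r_{s,\mathrm{sloc}}}.
\]
\end{theorem}

Our deduction of Theorem~\ref{equiv} is essentially Zhang's. For
Theorem~\ref{rough}, we replace the multiplier theorem of \cite{DOS} and the
Calder\'on--Torchinsky interpolation used in \cite{Z} by a weighted $L^2$
inequality, in the manner of Stein \cite[Chapter IV]{S}.

Section~\ref{secD} contains the definitions and the geometric input. The proof
of Theorem~\ref{main} consists of the Bernstein inequality (Section~\ref{secB}),
the kernel estimates (Section~\ref{secK}) and a summation (Section~\ref{secS}).
Sections~\ref{secE} and~\ref{secR} treat Theorems~\ref{equiv} and~\ref{rough}.

\section{Definitions}\label{secD}

A differential operator has \emph{degree at most $l$} if it is a finite sum of
terms $bW^\alpha$ with $b\in C^\infty(X)$ and $\deg\alpha\le l$. These bounds add
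under composition and are preserved by formal adjoints. For $0<\delta\le1$ we
write
\[
Y_i=\delta^{d_i}W_i,\qquad Y^\alpha=\delta^{\deg\alpha}W^\alpha .
\]
Implicit constants never depend on $\delta$, on points of $X$, or on $f$.

A family of triples $(\omega,y,R)\in C^\infty(X)\times X\times(0,1]$ is a
\emph{bounded set of bump functions} if each $\omega$ is supported in $B(y,R)$
and, uniformly in the family,
$|W^\alpha\omega|\lesssim_\alpha R^{-\deg\alpha}V(y,R)^{-1}$.

\begin{definition}[\cite{St23,Z}]\label{sio}
A continuous map $T:C^\infty(X)\to C^\infty(X)'$ is a singular integral operator
of order $\tau$ if the following hold for all words $\alpha,\beta$ and all
$M\in\N$.
\begin{itemize}
\item The kernel of $T$ is smooth off the diagonal. If
$a=\tau+\deg\alpha+\deg\beta+M>-Q'$, then
\[
|W_x^\alpha W_y^\beta T(x,y)|\lesssim\rho(x,y)^{-a}\,V(x,\rho(x,y))^{-1}.
\]
\item If $a=\tau+\deg\alpha+M>-Q'$, then, uniformly over any bounded set of bump
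functions $(\omega,y,R)$,
\[
|W^\alpha T\omega(x)|+|W^\alpha T^*\omega(x)|\lesssim R^{-a}\,V(x,R)^{-1}.
\]
\end{itemize}
\end{definition}

Besides \eqref{doubling}, we quote one result about the vector fields. It is the
scaling theorem of Nagel, Stein and Wainger \cite{NSW}; for this formulation see
\cite[Section 3.3]{St23} and \cite[Theorem 5.5]{St25}. It does not involve $L$.
Let $U$ be the unit ball of $\R^n$.

\begin{theorem}\label{scaling}
There is $c\in(0,1)$ such that, for all $x\in X$ and $0<\delta\le1$, some
diffeomorphism $\Phi$ of $U$ onto an open subset of $B(x,\delta)$ has the
following properties, uniformly in $x$ and $\delta$:
\begin{itemize}
\item $\Phi(0)=x$, $B(x,c\delta)\subseteq\Phi(\frac12U)$, and
$\Phi^*\mu\approx V(x,\delta)\,du$;
\item every derivative of the vector fields $\Phi^*Y_i$ is bounded, and at each
point some $n$ of their commutators of bounded length have determinant
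$\gtrsim1$ in absolute value.
\end{itemize}
\end{theorem}

\begin{corollary}\label{geom}
\textup{(a)} For each $\alpha$ there is $k$ such that, for $f\in C^\infty(X)$,
\[
V(x,\delta)\,|Y^\alpha f(x)|^2\lesssim_\alpha
\|\one_{B(x,\delta)}f\|\sum_{|\beta|\le k}\|Y^\beta f\|.
\]
\textup{(b)} For $x\in X$ and $0<R\le1$ there is a real $\chi\in C^\infty(X)$,
supported in $B(x,R)$ and equal to $1$ on $B(x,cR)$, with
$|W^\alpha\chi|\lesssim_\alpha R^{-\deg\alpha}$.
\end{corollary}

\begin{proof}
Fix a real $\zeta\in C_c^\infty(U)$ equal to $1$ on $\frac12U$. For (b), take
$\chi=\zeta\circ\Phi^{-1}$ at scale $R$. For (a), let $v=\zeta\cdot(f\circ\Phi)$
and $l=|\alpha|+n$. The Euclidean Sobolev inequality gives
\[
|Y^\alpha f(x)|^2\lesssim\|v\|_{L^2_l(\R^n)}^2
\le\|v\|_{L^2(\R^n)}\|v\|_{L^2_{2l}(\R^n)}.
\]
Each $\partial_{u_j}$ is a combination of the commutators in
Theorem~\ref{scaling}, with coefficients bounded in $C^\infty$. Changing
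variables back to $X$ gives (a).
\end{proof}

The remaining definitions are needed only for Theorem~\ref{equiv}. A set of pairs
$(E,2^{-j})$, with $j\in\N$ and $E$ an operator with smooth kernel, is a
\emph{bounded set of pre-elementary operators} if, uniformly in the set and with
$\delta=2^{-j}$,
\begin{equation}\label{kernel}
|Y_x^\alpha Y_y^\beta E(x,y)|\lesssim_{\alpha,\beta,N}
\frac{(1+\rho(x,y)/\delta)^{-N}}{V(x,\delta)}
\quad\text{for all }\alpha,\beta,N.
\end{equation}
By \eqref{doubling}, one may equally write $V(x,\delta+\rho(x,y))$ here. The
\emph{bounded sets of elementary operators} form the largest class $\mathcal G$
of such sets with the following property. For each $\mathcal E\in\mathcal G$
there are finitely many operators $T_l=b_lW^{\alpha_l}$ and integers
$k_l\ge\max\{1,\deg\alpha_l\}$ such that every $(E,2^{-j})\in\mathcal E$ can be
written as
\begin{equation}\label{elem}
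E=\sum_{l,l'}(2^{-jk_l}T_l)\,E_{ll'}\,(2^{-jk_{l'}}T_{l'}),
\end{equation}
and the set of all the resulting pairs $(E_{ll'},2^{-j})$ again belongs to
$\mathcal G$.

\begin{definition}[\cite{St23,Z}]\label{spaces}
The space $\mathcal F^t_{p,q}(X,(W,d))$ is defined by the finiteness of the
seminorms
\[
\sup\big\{\|\{2^{jt}E_jf\}_j\|_{L^p(\ell^q)}:
(E_j,2^{-j})\in\mathcal E\text{ for all }j\big\},\qquad\mathcal E\in\mathcal G.
\]
For $\mathcal B^t_{p,q}(X,(W,d))$, use $\ell^q(L^p)$ instead.
\end{definition}

\section{A Bernstein inequality}\label{secB}

This section is devoted to the following statement. Its proof does not use
Theorem~\ref{scaling}.

\begin{proposition}\label{bernstein}
$L_0$ is essentially self-adjoint. For $0<\delta\le1$, the range of
$\one_{[0,1]}(\delta^{2\kappa}L)$ is a finite-dimensional subspace of
$C^\infty(X)$, and on it $\|Y^\alpha f\|\lesssim_\alpha\|f\|$ for every word
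$\alpha$.
\end{proposition}

Hypothesis \eqref{maxsub} controls only powers of single vector fields. We
therefore give one argument and apply it twice, first to a model operator and
then to $L_0$. Let $\cI$ be either the set of all words of degree at most
$\kappa$, or the subset of those of the form $(i,\dots,i)$. In both cases $\cI$
contains the empty word and all one-letter words. Write $\gamma<\beta$ if
$\gamma$ arises from $\beta$ by deleting at least one letter. If
$\gamma<\beta\in\cI$, then $\gamma\in\cI$ and $\deg\gamma<\kappa$.

Call a non-negative symmetric operator $A$ on $C^\infty(X)$
\emph{$\cI$-coercive} if
$A=\sum_{\alpha,\beta\in\cI}(W^\alpha)^*a_{\alpha\beta}W^\beta$ with smooth
coefficients, and
\begin{equation}\label{coercive}
\sum_{\alpha\in\cI}\|Y^\alpha f\|^2\lesssim\ip{Pf}{f}+\|f\|^2
\quad\text{for all }0<\delta\le1,\qquad\text{where }P=\delta^{2\kappa}A.
\end{equation}
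Fix such an $A$ for the next three lemmas.

Let $Z_1,\dots,Z_q$ list the commutators
$[Y_{i_1},[Y_{i_2},\dots,Y_{i_l}]]$, $l\ge1$, of total degree at most $e_0$. Here
$e_0\ge\kappa$ is fixed so large that they span every tangent space. Let $\cD^k$
be the class of $\delta$-dependent operators $\sum_{|J|\le k}c_JZ^J$, where $J$
runs over words in $1,\dots,q$ and the $c_J$ are bounded in $C^\infty(X)$
uniformly in $\delta$.

A commutator of degree $e>e_0$ is a combination of the $Z_a$ with coefficients
$\delta^{e-\deg Z_a}c_a$, where the $c_a$ are fixed smooth functions. So the
Jacobi identity gives $[Z_a,Z_b]\in\cD^1$. Also $Z_a^*+Z_a\in\cD^0$. Hence
\begin{equation}\label{algebra}
\cD^k\cD^l\subseteq\cD^{k+l},\qquad[\cD^k,\cD^l]\subseteq\cD^{k+l-1},\qquad
(\cD^k)^*=\cD^k.
\end{equation}
In particular $P=\sum_{\alpha,\beta\in\cI}(Y^\alpha)^*c_{\alpha\beta}Y^\beta$ with
$c_{\alpha\beta}\in\cD^0$. For smooth $f$, put
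\[
\|f\|_k^2=\sum_{|J|\le k}\|Z^Jf\|^2,\qquad
[f]_k^2=\sum_{\alpha\in\cI}\sum_{|J|\le k}\|Y^\alpha Z^Jf\|^2,
\]
and define $[f]_k'$ like $[f]_k$, but summing only over $\deg\alpha<\kappa$. Thus
$\|f\|_k\le[f]_k'\le[f]_k$. For fixed $\delta$, the norm $\|\cdot\|_k$ is
equivalent to that of the Sobolev space $L^2_k(X)$.

\begin{lemma}\label{compact}
For $k\ge1$ and $\theta>0$, we have $[f]_k'\le\theta[f]_k+C_{k,\theta}\|f\|$.
\end{lemma}

\begin{proof}
By \eqref{algebra}, $\|TY_if\|+\|Y_i^*Tf\|\lesssim[f]_1$ for $T\in\cD^1$. Thus
$\|Y_if\|^2=\ip{Y_i^*Y_if}{f}\lesssim[f]_1\|f\|$. If $Z_a=[Y_i,Z_b]$, integration
by parts gives
\[
\|Z_af\|^2=\ip{Z_bf}{Y_i^*Z_af}-\ip{Z_a^*Y_if}{Z_b^*f}-\ip{[Z_a^*,Z_b]Y_if}{f}
\lesssim[f]_1\big(\|Z_bf\|+\|f\|\big).
\]
By induction on the length of the commutator,
$\|Z_af\|\le\theta[f]_1+C_\theta\|f\|$ for all $a$ and all $\theta>0$. Applied to
$Z^Jf$ with $|J|<k$, this yields
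$\|f\|_k\le\theta[f]_k+C_{k,\theta}\|f\|_{k-1}$. By induction on $k$,
\begin{equation}\label{kohn}
\|f\|_k\le\theta[f]_k+C_{k,\theta}\|f\|\quad\text{for all }\theta>0.
\end{equation}
Next use \eqref{coercive} at the scale $\theta\delta$, with $\theta\le1$. Since
$\ip{Pg}{g}\lesssim[g]_0^2$, it gives
$\|Y^\alpha g\|\lesssim\theta[g]_0+\theta^{-\kappa}\|g\|$ for $\alpha\in\cI$ with
$\deg\alpha<\kappa$. Taking $g=Z^Jf$, we get
$[f]_k'\lesssim\theta[f]_k+\theta^{-\kappa}\|f\|_k$. Now insert \eqref{kohn}, with
$\theta^{\kappa+1}$ in place of $\theta$.
\end{proof}

\begin{lemma}\label{energy}
Let $k\ge1$ and $S=\sum_{|J|\le k}(Z^J)^*Z^J$. Then
\[
3\|f\|_k^2\le\re\ip{Pf}{Sf}+C_k\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Moving $T\in\cD^k$ past one letter at a time, we find
\begin{equation}\label{leibniz}
[T,Y^\beta]=\sum_{\gamma<\beta}T_\gamma Y^\gamma,\qquad T_\gamma\in\cD^k.
\end{equation}
Use this with $T=Z^J$ and induct on $|\beta|$. It follows that
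$\|TY^\beta f\|\lesssim[f]_k$ for all $T\in\cD^k$ and $\beta\in\cI$, and that
$\|TY^\beta f\|\lesssim[f]_k'$ if moreover $\deg\beta<\kappa$.

For $|J|\le k$, the commutator $[Z^J,P]$ is the sum over $\alpha,\beta\in\cI$ of
\[
[Z^J,(Y^\alpha)^*]c_{\alpha\beta}Y^\beta
+(Y^\alpha)^*c_{\alpha\beta}[Z^J,Y^\beta]
+(Y^\alpha)^*[Z^J,c_{\alpha\beta}]Y^\beta .
\]
Expand the first two terms by \eqref{leibniz} and its adjoint. In the third term
$[Z^J,c_{\alpha\beta}]\in\cD^{k-1}$, and we merge this factor with the first
letter of $\beta$, if there is one. So $[Z^J,P]$ is a sum of terms
$(Y^\alpha)^*TY^\beta$ with $T\in\cD^k$ and $\alpha,\beta\in\cI$, in each of which
$\alpha$ or $\beta$ has degree less than $\kappa$. Consequently
\[
|\ip{[Z^J,P]f}{Z^Jf}|\lesssim[f]_k[f]_k'.
\]
Apply \eqref{coercive} to each $Z^Jf$, and recall that
$\|f\|_k^2\le[f]_k[f]_k'$. For some $c_0,C>0$ we obtain
\[
c_0[f]_k^2+3\|f\|_k^2\le\re\ip{Pf}{Sf}+C[f]_k[f]_k' .
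\]
By Lemma~\ref{compact}, the last term is at most $c_0[f]_k^2+C_k\|f\|^2$.
\end{proof}

\begin{lemma}\label{general}
The conclusions of Proposition~\ref{bernstein} hold for $A$ and its closure.
\end{lemma}

\begin{proof}
Fix $k\ge2\kappa$, and let $P_\epsilon=P+\epsilon S$ for $\epsilon>0$. This
operator is symmetric, non-negative and elliptic of order $2k$. Hence it has an
orthonormal basis of smooth eigenfunctions with eigenvalues tending to infinity,
and $1+P_\epsilon$ is invertible on $C^\infty(X)$. Since
$\ip{P_\epsilon f}{Sf}=\ip{Pf}{Sf}+\epsilon\|Sf\|^2$, Lemma~\ref{energy} gives
\begin{equation}\label{apriori}
3\|f\|_k^2\le\|P_\epsilon f\|_k\|f\|_k+C_k\|f\|^2,
\end{equation}
with $C_k$ independent of $\epsilon$ and $\delta$.

Let $g$ be smooth and $u_\epsilon=(1+P_\epsilon)^{-1}g$. Then
$\|u_\epsilon\|\le\|g\|$ and $P_\epsilon u_\epsilon=g-u_\epsilon$, so
\eqref{apriori} bounds $\|u_\epsilon\|_k$ uniformly in $\epsilon$. A weak limit
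point $u\in L^2_k(X)$, as $\epsilon\to0$, solves $(1+P)u=g$. Since $k\ge2\kappa$,
it lies in the domain of the closure of $P$. Thus $(1+P)C^\infty(X)$ is dense in
$L^2$, and $P$ is essentially self-adjoint. For smooth $u$,
\[
(1+P_\epsilon)^{-1}(1+P)u-u=-\epsilon(1+P_\epsilon)^{-1}Su\longrightarrow0.
\]
So $(1+P_\epsilon)^{-1}\to(1+P)^{-1}$ strongly. By the Weierstrass theorem,
$\varphi(P_\epsilon)\to\varphi(P)$ strongly for every continuous, compactly
supported $\varphi$.

Now consider the range of $\one_{[0,2]}(P_\epsilon)$, a finite-dimensional space
of smooth functions. If it is not trivial, choose $f$ in it with $\|f\|=1$ so
that $K=\|f\|_k$ is maximal. The function $P_\epsilon f$ lies in the same space
and has $L^2$ norm at most $2$, so $\|P_\epsilon f\|_k\le2K$. Then
\eqref{apriori} gives $3K^2\le2K^2+C_k$, that is, $K^2\le C_k$.

Finally, let $f$ be in the range of $\one_{[0,1]}(P)$. Take $\varphi$ continuous
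on $[0,\infty)$ with $\one_{[0,1]}\le\varphi\le\one_{[0,2]}$. Then
$\varphi(P_\epsilon)f\to f$ in $L^2$, and
$\|\varphi(P_\epsilon)f\|_k^2\le C_k\|f\|^2$. Hence $f\in L^2_k(X)$ and
$\|f\|_k^2\le C_k\|f\|^2$. Since $k$ is arbitrarily large and each $Y^\alpha$ is
one of the $Z^J$, this proves smoothness and the inequality. Finite dimension
follows from Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bernstein}]
We first show that $A_0=\sum_i(W_i^{h_i})^*W_i^{h_i}$ is coercive for the smaller
set $\cI$. Fix $i$ and $f\ne0$. Write $h=h_i$ and
$a_l=\max_{0\le j\le l}\|Y_i^jf\|$. From
$\|Y_i^jf\|^2=\ip{Y_i^{j-1}f}{Y_i^*Y_i^jf}$ we get $a_l^2\lesssim a_{l-1}a_{l+1}$.
Hence $a_l/a_{l-1}\lesssim a_h/a_{h-1}$ for $1\le l\le h$. Either
$a_h=\|Y_i^hf\|$, or $a_h=a_{h-1}$. In the second case all these ratios are
bounded, and $a_h\lesssim\|f\|$. This proves \eqref{coercive} for $A_0$, so
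Lemma~\ref{general} applies to it.

Let $\Pi_0$ and $\Pi_j$, $j\ge1$, be the spectral projections of $A_0$ for
$[0,1]$ and $(2^{2\kappa(j-1)},2^{2\kappa j}]$. Let $\alpha$ be any word whose
degree $e$ satisfies $1\le e\le\kappa$. By Lemma~\ref{general},
\[
\|\Pi_kW^\alpha\Pi_j\|\lesssim
\begin{cases}
\|(W^\alpha)^*\Pi_k\|\lesssim2^{ek},&k\le j,\\
2^{-2\kappa k}\|A_0W^\alpha\Pi_j\|\lesssim2^{ej}2^{-2\kappa(k-j)},&k>j.
\end{cases}
\]
Both bounds are at most $2^{ej}2^{-|j-k|}$. Young's inequality for sequences and
\eqref{maxsub} now give
\[
\|Y^\alpha f\|^2\lesssim\sum_j(2^j\delta)^{2e}\|\Pi_jf\|^2
\lesssim\|f\|^2+\delta^{2\kappa}\ip{A_0f}{f}
\lesssim\|f\|^2+\delta^{2\kappa}\ip{L_0f}{f}.
\]
Each factor $b_{\alpha\beta}W^\alpha$ in $L_0$ is the adjoint of an operator of
degree at most $\kappa$. Thus $L_0$ is coercive for the larger set $\cI$, and
Lemma~\ref{general} applies again.
\end{proof}

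In particular, $L$ has discrete spectrum. Summing Proposition~\ref{bernstein}
over dyadic spectral intervals gives $\|W^\alpha f\|\lesssim\|(1+L)^Nf\|$ for
$2\kappa N>\deg\alpha$. By H\"ormander's condition, the norms $\|(1+L)^Nf\|$
therefore define the space $C^\infty(X)$ and its topology. So $m(L)$ acts
continuously on $C^\infty(X)$ and on $C^\infty(X)'$ whenever $m$ grows at most
polynomially on the spectrum. Moreover, $f=\sum_jD_jf$ in both spaces.

\section{Kernel estimates}\label{secK}

From now on $P=\delta^{2\kappa}L$, and \eqref{coercive} is available for all
words of degree at most $\kappa$.

\begin{proposition}\label{key}
The operators $E=\eta(\delta^{2\kappa}L)$ have smooth kernels satisfying
\eqref{kernel}, uniformly for $0<\delta\le1$ and for $\eta$ in a bounded subset
of $C_c^\infty(\R)$.
\end{proposition}

Fix $b\ge1$ and let $\eta\in C_c^\infty(-b,b)$. Constants may depend on $b$. We
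begin with decay in $L^2$, using the convention $B(x,0)=\emptyset$.

\begin{lemma}\label{decay}
For $R\ge0$ and $N\in\N$,
\[
\|\one_{B(x,\delta)}\,\eta(P)\,\one_{X\setminus B(x,R)}\|
\lesssim_N\|\eta\|_{C^{N+2}}(1+R/\delta)^{-N}.
\]
\end{lemma}

\begin{proof}
Since $X$ has finite diameter, we may assume $R\le1$. We may also assume
$\delta\le cR$, as the bound is trivial otherwise. Take $\chi$ from
Corollary~\ref{geom}(b), and put $\psi=\epsilon(R/\delta)\chi$ with
$0<\epsilon\le1$. Then $|Y^\gamma\psi|\lesssim_\gamma\epsilon$ for every nonempty
word $\gamma$. Since $e^{\pm\psi}Y_ie^{\mp\psi}=Y_i\mp(Y_i\psi)$, the difference
$e^{\pm\psi}Y^\alpha e^{\mp\psi}-Y^\alpha$ is a combination of the $Y^\gamma$,
$\gamma<\alpha$, with coefficients $O(\epsilon)$. By \eqref{coercive},
\[
|\ip{e^\psi Pe^{-\psi}f}{f}-\ip{Pf}{f}|
\lesssim\epsilon\sum_{\deg\alpha\le\kappa}\|Y^\alpha f\|^2
\lesssim\epsilon\ip{(1+P)f}{f}.
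\]
Fix $\epsilon$ so small that
$\re\ip{e^\psi(1+P)e^{-\psi}f}{f}\ge\frac12\|f\|^2$. Since $(1+P)C^\infty(X)$ is
dense, the resolvent $G=(1+P)^{-1}$ satisfies $\|e^\psi Ge^{-\psi}\|\le2$.
Summing the exponential series gives
$\|e^\psi e^{i\xi G}e^{-\psi}\|\le e^{2|\xi|}$ for $\xi\in\R$.

Now $e^{i\xi G}$ is unitary, $\psi=\epsilon R/\delta$ on $B(x,\delta)$, and
$\psi=0$ outside $B(x,R)$. Therefore
\[
\|\one_{B(x,\delta)}e^{i\xi G}\one_{X\setminus B(x,R)}\|
\le\min\{1,e^{2|\xi|-\epsilon R/\delta}\}
\lesssim_N(1+|\xi|)^N(R/\delta)^{-N}.
\]
Let $F(s)=\eta(s^{-1}-1)\zeta(s)$ for $s>0$ and $F(s)=0$ for $s\le0$, where
$\zeta\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Then $F\in C_c^\infty(\R)$ and
$|\widehat F(\xi)|\lesssim\|\eta\|_{C^{N+2}}(1+|\xi|)^{-N-2}$. The lemma follows
from $\eta(P)=F(G)=\frac1{2\pi}\int\widehat F(\xi)e^{i\xi G}\,d\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
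Let $\mathcal H$ be the range of $\one_{[0,b]}(P)$. Corollary~\ref{geom}(a), with
Proposition~\ref{bernstein} at the scale $b^{-1/2\kappa}\delta$, gives
\begin{equation}\label{point}
V(x,\delta)|Y^\alpha f(x)|^2\lesssim_\alpha\|\one_{B(x,\delta)}f\|\,\|f\|,
\qquad f\in\mathcal H.
\end{equation}
We use this once in each variable. The kernel of $E$ is a finite sum of products
of eigenfunctions. So it is smooth, and $K=\overline{Y_x^\alpha E(x,\cdot)}$
belongs to $\mathcal H$. We have $\ip{g}{K}=Y^\alpha Eg(x)$. Apply \eqref{point}
and Lemma~\ref{decay} to $f=Eg$, with $g$ vanishing on $B(x,R)$. By duality,
\begin{equation}\label{row}
V(x,\delta)\|\one_{X\setminus B(x,R)}K\|^2\lesssim_{\alpha,N}
\|\eta\|_{\infty}\min\big\{\|\eta\|_\infty,\
\|\eta\|_{C^{N+2}}(1+R/\delta)^{-N}\big\}.
\end{equation}
Use this with $R=0$, and with $R=\max\{\rho(x,y)-\delta,0\}$, for which
$B(y,\delta)$ misses $B(x,R)$. Then \eqref{point}, applied to $K$ at $y$, gives
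\[
V(y,\delta)|Y^\beta K(y)|^2\lesssim\|\one_{B(y,\delta)}K\|\,\|K\|
\lesssim V(x,\delta)^{-1}(1+\rho(x,y)/\delta)^{-N/2}.
\]
Since $V(x,\delta)\lesssim(1+\rho(x,y)/\delta)^QV(y,\delta)$ and $N$ is
arbitrary, \eqref{kernel} follows.
\end{proof}

\section{Singular integral operators}\label{secS}

Both conditions in Definition~\ref{sio} come from one inequality. If $a>-Q'$ and
$N>a+Q$, then
\begin{equation}\label{sum}
\sum_{j\in\N}\frac{2^{aj}(1+2^jR)^{-N}}{V(x,2^{-j})}
\lesssim\frac{R^{-a}}{V(x,R)},\qquad R>0.
\end{equation}
Indeed, by \eqref{doubling}, the $j$th term divided by the right side is
$O((2^jR)^{a+Q'})$ when $2^jR\le1$, and $O((2^jR)^{a+Q-N})$ otherwise.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau=2\kappa t$ and
$m_j(\lambda)=2^{-\tau j}m(2^{2\kappa j}\lambda)\phi_j(\lambda)$. By hypothesis,
$\{m_j\}_{j\ge1}$ is bounded in $C_c^\infty(0,\infty)$. Only finitely many
eigenvalues lie in the support of $m_0$, so we may replace $m_0$ by a function in
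$C_c^\infty(\R)$ with the same values on the spectrum. Then, on $C^\infty(X)$,
\[
m(L)=\sum_{j\in\N}2^{\tau j}E_j,\qquad E_j=m_j(P_j).
\]
Proposition~\ref{key} gives, for every $N$,
\[
|W_x^\alpha W_y^\beta E_j(x,y)|\lesssim
2^{j(\deg\alpha+\deg\beta)}\frac{(1+2^j\rho(x,y))^{-N}}{V(x,2^{-j})}.
\]
Since $V(x,2^{-j})\gtrsim2^{-Qj}$, the series of kernels converges with all
derivatives, locally uniformly off the diagonal. As $1\le2^{Mj}$, the first
condition of Definition~\ref{sio} follows from \eqref{sum} with $R=\rho(x,y)$.

Next let $(\omega,y,R)$ range over a bounded set of bump functions. Then
$\|(R^{2\kappa}L)^N\omega\|_{L^1}\lesssim_N1$ for every $N\in\N$. If $2^jR>1$,
then $j\ge1$, and we write
\[
E_j\omega=(2^jR)^{-2\kappa N}\,(\lambda^{-N}m_j)(P_j)\,(R^{2\kappa}L)^N\omega .
\]
The functions $\lambda^{-N}m_j$, $j\ge1$, are bounded in $C_c^\infty(0,\infty)$.
Apply Proposition~\ref{key} to them, and to $m_j$ itself when $2^jR\le1$. In both
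cases
\[
|W^\alpha E_j\omega(x)|\lesssim_N
2^{j\deg\alpha}\frac{(1+2^jR)^{-N}}{V(x,2^{-j})}.
\]
Now \eqref{sum} gives the second condition for $m(L)$. The same argument applies
to $m(L)^*=\overline m(L)$.
\end{proof}

\section{Comparison of function spaces}\label{secE}

Let $\cM$ be the Hardy--Littlewood maximal operator of $(X,\rho,\mu)$. It is
bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$ \cite{GLY}. By
\eqref{doubling}, operators satisfying \eqref{kernel} obey $|Eg|\lesssim\cM g$
and are uniformly bounded on $L^p$ for $1\le p\le\infty$. Choose
$\tilde\phi_0\in C_c^\infty(\R)$, and a single function
$\tilde\phi_k=\tilde\phi\in C_c^\infty(0,\infty)$ for $k\ge1$, so that
$\tilde\phi_k\phi_k=\phi_k$. Put $\tilde D_k=\tilde\phi_k(P_k)$.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Consider all sets of pairs $(\eta(P_j),2^{-j})$ in which the functions $\eta$ are
bounded in $C_c^\infty(\R)$, and those with $j\ge1$ are bounded in
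$C_c^\infty(0,\infty)$. They satisfy \eqref{kernel} by Proposition~\ref{key}.
They also satisfy \eqref{elem} within this class: it is trivial for $j=0$, and
$\eta(P_j)=P_j(\lambda^{-2}\eta)(P_j)P_j$ for $j\ge1$. So they belong to
$\mathcal G$. In particular, the norm defined by the $D_j$ is one of the
seminorms in Definition~\ref{spaces}.

Conversely, let $(E_j,2^{-j})\in\mathcal E\in\mathcal G$, and fix an integer
$N\ge|t|+1$. If $k>j$, then
\[
E_j\tilde D_k=2^{-2\kappa N(k-j)}\,(E_jP_j^N)\,(\lambda^{-N}\tilde\phi)(P_k).
\]
If $k\le j$, apply \eqref{elem} $N$ times. This writes $E_j$ as a sum of
boundedly many terms $E'\,2^{-jl}T$. Here $E'$ satisfies \eqref{kernel} at scale
$2^{-j}$, $l\ge N$, and $T$ comes from a fixed finite list and has degree at most
$l$. Moreover, $2^{-jl}T\tilde D_k=2^{-l(j-k)}(2^{-kl}T\tilde D_k)$.

In both cases $E_j\tilde D_k$ is $2^{-N|j-k|}$ times a bounded sum of products of
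two operators satisfying \eqref{kernel}, at the scales $2^{-j}$ and $2^{-k}$.
Since $E_jf=\sum_kE_j\tilde D_kD_kf$, we conclude that
\[
2^{jt}|E_jf|\lesssim\sum_k2^{-|j-k|}\cM\cM(2^{kt}D_kf),\qquad
2^{jt}\|E_jf\|_{L^p}\lesssim\sum_k2^{-|j-k|}2^{kt}\|D_kf\|_{L^p}.
\]
Take the $L^p(\ell^q)$ norm in the first inequality and the $\ell^q$ norm in the
second.
\end{proof}

\section{Multipliers of finite smoothness}\label{secR}

Theorem~\ref{rough} reduces to the following vector-valued estimate.

\begin{lemma}\label{vector}
Let $1<p<\infty$, $\sigma>Q|\frac1p-\frac12|$ and $H\ge1$. Suppose that
$\eta_j\in C_c^\infty(-b,b)$ and $|\eta_j^{(k)}|\lesssim_kH^k$ for all $j,k$. Then
$\{g_j\}\mapsto\{\eta_j(P_j)g_j\}$ has norm $O(H^\sigma)$ on $L^p(\ell^2)$.
\end{lemma}

\begin{proof}
The norm is $O(1)$ for $p=2$, and by duality we may assume $p>2$. Fix
$\epsilon>0$ and an integer $N\ge\max\{2/\epsilon,Q+2\}$. Put $\delta=2^{-j}$,
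$E_j=\eta_j(P_j)$ and $B_i=B(x,2^iH^{1+\epsilon}\delta)$ for $i\ge0$. By
\eqref{row},
\[
V(x,\delta)\|E_j(x,\cdot)\|^2\lesssim1,\qquad
V(x,\delta)\|\one_{X\setminus B_i}E_j(x,\cdot)\|^2\lesssim2^{-iN}.
\]
Apply Cauchy--Schwarz on $B_0$ and on each $B_{i+1}\setminus B_i$. With
\eqref{doubling}, this gives
\[
|E_jg(x)|^2\lesssim H^{(1+\epsilon)Q}\sum_{i\ge0}
\frac{2^{-i}}{\mu(B_i)}\int_{B_i}|g|^2\,d\mu .
\]
By Fubini's theorem and \eqref{doubling}, for every $w\ge0$,
\[
\int\sum_j|E_jg_j|^2\,w\,d\mu\lesssim
H^{(1+\epsilon)Q}\int\sum_j|g_j|^2\,\cM w\,d\mu .
\]
Let $p<p_0<\infty$, and take the supremum over $w$ in the unit ball of
$L^{(p_0/2)'}$. We obtain the bound $O(H^{(1+\epsilon)Q/2})$ on
$L^{p_0}(\ell^2)$. The Riesz--Thorin theorem then gives
$O(H^{\theta(1+\epsilon)Q/2})$ on $L^p(\ell^2)$, where
$\theta=(\frac12-\frac1p)/(\frac12-\frac1{p_0})$. This exponent is less than
$\sigma$ for large $p_0$ and small $\epsilon$.
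\end{proof}

\begin{proof}[Proof of Theorem~\ref{rough}]
Normalize the right side to be $1$. Choose
$Q|\frac1p-\frac12|<\sigma<\sigma'<s-\frac1r$ with $\sigma'\notin\N$. For $j\ge1$
put
\[
u_j(\lambda)=2^{-2\kappa tj}m(2^{2\kappa j}\lambda)\tilde\phi(\lambda).
\]
The support of $\tilde\phi$ is covered by finitely many dilates of the set
$\{\phi\ne0\}$. On that support, all derivatives of
$2^{-2\kappa tj}\Lambda^t(2^{2\kappa j}\lambda)$ are bounded uniformly in $j$. By
the Sobolev embedding theorem, the $u_j$ are therefore bounded in the H\"older
space $C^{\sigma'}(\R)$.

A Littlewood--Paley decomposition on $\R$, multiplied by a fixed cutoff, gives
$u_j=\sum_{l\ge0}2^{-l\sigma'}\eta_{j,l}$. The $\eta_{j,l}$ have a common compact
support and satisfy $|\eta_{j,l}^{(k)}|\lesssim_k2^{lk}$. By Lemma~\ref{vector},
the map $\{g_j\}\mapsto\{u_j(P_j)g_j\}$ has norm
$\lesssim\sum_l2^{l(\sigma-\sigma')}\lesssim1$ on $L^p(\ell^2)$. Finally,
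\[
2^{2\kappa(\tau-t)j}D_jm(L)f=u_j(P_j)\big(2^{2\kappa\tau j}D_jf\big)
\quad(j\ge1),\qquad D_0m(L)f=(m\tilde\phi_0)(L)D_0f.
\]
The operator $(m\tilde\phi_0)(L)$ is a combination of finitely many fixed
eigenprojections with coefficients $O(1)$. Their kernels are smooth, so its norm
on $L^p$ is $O(1)$.
\end{proof}

\end{document}
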